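\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\iindex}{index}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\e}{\varepsilon}
\newcommand{\ess}{{\rm ess}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
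\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\newtheorem*{remarks*}{\bf Remarks}

\begin{document}

\title[Birman-Schwinger principle without limiting absorption]
{The Birman-Schwinger principle without limiting absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a relatively form compact perturbation of a self-adjoint operator $H_0$, and let $\Xi(\lambda)$ be the index of the pair of their spectral projections for $(-\infty,\lambda)$. Pushnitski proved a Birman-Schwinger formula for $\Xi(\lambda)$, assuming the limiting absorption principle on an interval. We show that a boundary value at the single point $\lambda$ suffices. A regularised formula holds without any boundary values if the difference of the projections has essential norm less than $1/\sqrt2$, and this constant is sharp. Finally, we give a Birman-Schwinger principle in a larger auxiliary space which, with no additional hypothesis, decides whether $\Xi(\lambda)$ exists and computes it at every real $\lambda$.
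\end{abstract}

\maketitle

\section{Introduction}

We write $E(\Lambda;H)$ for the spectral measure of a self-adjoint operator $H$, and $N(\Lambda;H)$ for the rank of $E(\Lambda;H)$. Given two self-adjoint operators $H_0$, $H$ and a point $\lambda\in\R$, put
\begin{equation}\label{a1}
P_0=E((-\infty,\lambda);H_0),\quad P=E((-\infty,\lambda);H),\quad D=P_0-P.
\end{equation}
Our subject is the integer $\Xi(\lambda;H,H_0)=\iindex(P_0,P)$, which replaces $\rank P_0-\rank P$ when both ranks are infinite. It is defined exactly when
$$
\alpha(\lambda)=\max\{\abs{x}: x\in\sigma_\ess(D)\}
$$
is less than $1$ (in finite dimensions we set $\alpha=0$).

Let $H=H_0+G^*JG$ be a relatively form compact perturbation, and let $T_0(z)=G(H_0-z)^{-1}G^*$. In \cite[Theorem~2.4]{P}, A.~Pushnitski carried the principle of Birman \cite{Birman} and Schwinger \cite{Schwinger} over to the essential spectrum. He proved that
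\begin{equation}\label{a2}
\Xi(\lambda;H,H_0)=-\Xi(0;J^{-1}+A_0(\lambda),J^{-1}),\qquad A_0(\lambda)=\Re T_0(\lambda+i0),
\end{equation}
whenever $J^{-1}+A_0(\lambda)$ is invertible. His assumptions are that $H_0$ is semi-bounded and that $T_0(z)$ is uniformly norm continuous in a rectangle $\Re z\in\Delta$, $0<\Im z<1$, where $\Delta$ is an open interval containing $\lambda$. The second assumption is a limiting absorption principle. It excludes dense point and singular continuous spectrum of the part of $H_0$ affected by the perturbation, and it may fail on every interval even for rank one perturbations.

The \emph{existence} of $\Xi$ is known under hypotheses made at one point \cite{Pess}. As far as we know, its \emph{value} on the essential spectrum has been computed only under hypotheses on an interval: those of \cite{P}, strong smoothness \cite{Pint}, or fractional moment bounds for random Schr\"odinger operators \cite{DGM}.

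We prove the following, for $H_0$ not necessarily semi-bounded.
\begin{enumerate}[1.]
\item Formula \eqref{a2} needs only the vertical limit $T_0(\lambda+i0)$ at the point $\lambda$ itself (Theorem~\ref{thm.point}). In particular, for trace class perturbations it holds at almost every point where $\Xi$ exists.

\item One would like \eqref{a2} to hold whenever both sides make sense, that is, whenever $\alpha(\lambda)<1$ and the real part of $T_0(\lambda+i\e)$ has a limit with $J^{-1}+A_0(\lambda)$ invertible. Away from eigenvalues, this is true if $\alpha(\lambda)<1/\sqrt2$; in that range a regularised formula holds with no limit assumed at all (Theorem~\ref{thm.mean}). It is false for $\alpha(\lambda)=1/\sqrt2$, even for non-negative trace class perturbations (Theorem~\ref{thm.sharp}).

\item The remaining range is recovered by replacing $T_0(\lambda+i0)$ with the Pick matrix of $T_0$ on a vertical arithmetic progression. This gives a necessary and sufficient condition for the existence of $\Xi$, and a formula for it, at every real $\lambda$ (Theorem~\ref{thm.all}).
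\end{enumerate}

The results are stated in Section~\ref{sec.main}. In Section~\ref{sec.ssf} we deduce a form of the Birman-Krein formula in which the integer ambiguity is identified with $\Xi$. Sections~\ref{sec.toep}--\ref{sec.all} contain the proofs of the main results.

\section{Main results}\label{sec.main}

All Hilbert spaces are separable, ``invertible'' means ``having a bounded inverse'', and $\sign 0=1$.

\subsection{The index of a pair of projections}
A pair of orthogonal projections $P,Q$ is Fredholm if $\pm1\notin\sigma_\ess(P-Q)$. In this case
$$
\iindex(P,Q)=\dim\Ker(P-Q-I)-\dim\Ker(P-Q+I).
$$
The index vanishes if $\norm{P-Q}<1$. If $P,Q$ and $Q,R$ are Fredholm pairs and one of $P-Q$, $Q-R$ is compact, then $P,R$ is Fredholm and the chain rule
\begin{equation}\label{chain}
\iindex(P,R)=\iindex(P,Q)+\iindex(Q,R)
\end{equation}
holds \cite{ASS}.

Let $h_0$ be bounded, self-adjoint and invertible, and let $v=v^*$ be compact. Then $\Xi(0;h_0+v,h_0)$ exists, is non-decreasing in $v$, and is locally constant in $v$ as long as $h_0+v$ is invertible; see \cite[Sections~2.2 and~4.1]{P}.

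\subsection{The sandwiched resolvent}
Let $H_0$ be self-adjoint in $\calH$. Put $\calH_1=\Dom\abs{H_0}^{1/2}$ with the graph norm, and let $\calH_{-1}$ be its dual. Our standing assumption is
\begin{equation}\label{hyp}
G:\calH_1\to\calK\text{ is compact;}\quad J=J^*\text{ is bounded and invertible in }\calK.
\end{equation}
We define $H$ as the restriction of $H_0+G^*JG:\calH_1\to\calH_{-1}$ to the vectors which are mapped into $\calH$. For $\Im z\ne0$, the map $H_0+G^*JG-z$ is an injective compact perturbation of an isomorphism, and so it is an isomorphism. Hence $H$ is self-adjoint. For semi-bounded $H_0$ it is the form sum used in \cite{P}; for the general case compare \cite[\S\S1.9--1.10]{Yafaev}.

Let $R_0(z)$, $R(z)$ be the resolvents of $H_0$, $H$, and set
$$
T_0(z)=GR_0(z)G^*,\qquad M(z)=J^{-1}+T_0(z).
$$
The operator $T_0(z)$ is compact, $\Im T_0(z)\ge0$ for $\Im z>0$, and $\norm{T_0(\lambda+it)}\to0$ as $\abs t\to\infty$. For $z\notin\sigma(H_0)$, the operator $M(z)$ is invertible if and only if $z\notin\sigma(H)$, and then
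\begin{equation}\label{res}
\begin{gathered}
JGR(z)=M(z)^{-1}GR_0(z),\\
R(z)-R_0(z)=-(GR_0(\bar z))^*M(z)^{-1}GR_0(z).
\end{gathered}
\end{equation}

\subsection{The principle in a spectral gap}
We use the classical principle only for bounded operators; see \cite{GM,Pgap} and \cite[Proposition~2.3]{P}.

\begin{proposition}\label{prp.gap}
Let $h_0$, $j$ be bounded, self-adjoint and invertible, let $g$ be compact, and put $h=h_0+g^*jg$. Then $h$ is invertible if and only if $j^{-1}+gh_0^{-1}g^*$ is, and in this case
$$
\Xi(0;h,h_0)=-\Xi(0;j^{-1}+gh_0^{-1}g^*,j^{-1}).
$$
In particular, if $1$ is not an eigenvalue of $\mp gh_0^{-1}g^*$, then
\begin{equation}\label{gap}
\pm\Xi(0;h_0\pm g^*g,h_0)=N((1,\infty);\mp gh_0^{-1}g^*).
\end{equation}
\end{proposition}

\subsection{A boundary value at one point}
\begin{theorem}\label{thm.point}
Assume \eqref{hyp}. Suppose that for some $\lambda\in\R$ the limit
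$$
\lim_{\e\to+0}T_0(\lambda+i\e)=A_0(\lambda)+iB_0(\lambda)
$$
exists in the operator norm; here $A_0(\lambda)$ and $B_0(\lambda)$ are self-adjoint.
\begin{enumerate}[\rm(i)]
\item If $J^{-1}+A_0(\lambda)$ is invertible, then $\Xi(\lambda;H,H_0)$ exists and \eqref{a2} holds. If moreover $B_0(\lambda)=0$, then $D$ is compact.
\item If $J^{-1}+A_0(\lambda)$ is not invertible but $M(\lambda+i0)$ is, then $\Xi(\lambda;H,H_0)$ does not exist.
\end{enumerate}
\end{theorem}

This comes from an identity which needs only boundedness. Let $\bbH_\pm\subset L^2(\R;\calK)$ be the Hardy spaces of the upper and lower half-planes, and let $\Pi_\pm$ be the orthogonal projections onto them. For a bounded operator valued function $m$ on $\R$, let $W[m]=\Pi_+m|_{\bbH_+}$ be the Toeplitz operator.

\begin{theorem}\label{thm.toep}
Assume \eqref{hyp}. Suppose that $m(t)=M(\lambda+it)$ and $m(t)^{-1}$ are bounded uniformly in $t\ne0$. Then $\Xi(\lambda;H,H_0)$ exists if and only if $W=W[m]$ is Fredholm. Furthermore,
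$$
\dim\Ker(D-I)=\dim\Ker W,\qquad \dim\Ker(D+I)=\dim\Ker W^*,
$$
so that $\Xi(\lambda;H,H_0)$ is the Fredholm index of $W$.
\end{theorem}

\begin{remarks*}
\begin{enumerate}[1.]
\item The statements on existence and compactness in Theorem~\ref{thm.point} are close to results of \cite{Pess}. There one also assumes the existence of $GR(\lambda+i0)G^*$ and of the derivatives of the sandwiched spectral measures of $H_0$ and $H$. The new point is formula \eqref{a2}.
\item For symbols given by a realisation with no spectrum on the contour, the link between Wiener-Hopf operators and pairs of spectral subspaces is due to Bart, Gohberg and Kaashoek \cite{BGK}. Hankel operators were applied to $D$ in \cite{PY,Pess}.
\end{enumerate}
\end{remarks*}

\subsection{No boundary values: the constant $1/\sqrt2$}
For $\e>0$ define the compact self-adjoint operator
$$
A_\e(\lambda)=G\,r_\e(H_0-\lambda)\,G^*,\qquad r_\e(x)=\frac{\sign x}{\abs x+\e}.
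$$
Since $r_\e(x)=\frac2\pi\int_0^\infty\frac{x}{x^2+t^2}\frac{\e\,dt}{t^2+\e^2}$ for $x\ne0$, we have
\begin{equation}\label{poisson}
A_\e(\lambda)=\frac2\pi\int_0^\infty\Re T_0(\lambda+it)\,\frac{\e\,dt}{t^2+\e^2}
\end{equation}
if $\lambda$ is not an eigenvalue of $H_0$.

\begin{theorem}\label{thm.mean}
Assume \eqref{hyp}. Suppose that $\lambda$ is not an eigenvalue of $H$ and that $\alpha(\lambda)<1/\sqrt2$. Then for all sufficiently small $\e>0$ the operator $J^{-1}+A_\e(\lambda)$ is invertible and
\begin{equation}\label{mean}
\Xi(\lambda;H,H_0)=-\Xi(0;J^{-1}+A_\e(\lambda),J^{-1}).
\end{equation}
\end{theorem}

For example, this applies whenever $D$ is compact and $\Ker(H-\lambda)=\{0\}$. If $\Re T_0(\lambda+it)$ has a norm limit as $t\to+0$, then the right hand side of \eqref{poisson} has the same limit as $\e\to+0$. The stability of the index therefore gives

\begin{corollary}\label{cor}
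Assume \eqref{hyp}, and let $\lambda$ be an eigenvalue of neither $H_0$ nor $H$. Suppose that $A_0(\lambda)=\lim_{\e\to+0}\Re T_0(\lambda+i\e)$ exists in the operator norm and that $J^{-1}+A_0(\lambda)$ is invertible. If $\alpha(\lambda)<1/\sqrt2$, then \eqref{a2} holds.
\end{corollary}

The condition on $\alpha(\lambda)$ cannot be relaxed in either statement.

\begin{theorem}\label{thm.sharp}
There are injective trace class self-adjoint operators $H_0\le H$ such that, with $G=(H-H_0)^{1/2}$, $J=I$ and $\lambda=0$:
\begin{enumerate}[\rm(i)]
\item $\alpha(0)=1/\sqrt2$ and $\Xi(0;H,H_0)=0$;
\item $\Re T_0(i\e)$ and $A_\e(0)$ converge in norm to an operator $A_0(0)$ such that $I+A_0(0)$ is invertible and $-\Xi(0;I+A_0(0),I)=1$.
\end{enumerate}
\end{theorem}

The proof shows more: $Gr(H_0)G^*$ has the same limit for every family of bounded odd functions $r$ converging pointwise to $1/x$. So no symmetric regularisation of $T_0(\lambda)$ improves the constant.

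\subsection{The general case}\label{sec.gen}
To go further we enlarge $\calK$. For $\mu\in\R$ and $\e>0$ put $z_n=\mu+in\e$, where $n$ runs over the odd integers. In $\ell^2(2\mathbb Z+1;\calK)$ define
$$
(\bbM\phi)_n=M(z_n)\phi_{-n}.
$$
This operator is bounded, self-adjoint and invertible. For a Borel set $\Lambda\subset\R$ put $T_0(z;\Lambda)=GE(\Lambda;H_0)R_0(z)G^*$, and let $\bbL(\Lambda)$ be the Pick matrix with entries
$$
\bbL(\Lambda)_{kn}=\frac{T_0(z_k;\Lambda)-T_0(z_{-n};\Lambda)}{\pi i(k+n)}\quad(k+n\ne0),\qquad
\bbL(\Lambda)_{k,-k}=\frac\e\pi T_0'(z_k;\Lambda).
$$
By Lemma~\ref{lma.fermi} below, $\bbL(\Lambda)$ is compact, non-negative and non-decreasing in $\Lambda$. Hence for $s>0$ the numbers
$$
\nu_\pm(s;\mu,\e,\Lambda)=\pm\,\Xi(0;\bbM\pm s\bbL(\Lambda),\bbM)
$$
are non-negative integers, non-decreasing in $s$ and $\Lambda$. Like the right hand side of \eqref{a2}, they involve neither the resolvent nor the spectral measure of $H$. For $\Lambda=\R$ they depend only on $J$ and on $T_0$ near the points $z_n$.

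\begin{theorem}\label{thm.all}
Assume \eqref{hyp}.
\begin{enumerate}[\rm(i)]
\item Let $\lambda$ be an eigenvalue of neither $H_0$ nor $H$, and take $\mu=\lambda$. Then $\Xi(\lambda;H,H_0)$ exists if and only if, for some $s>1$, both numbers $\nu_\pm(s;\lambda,\e,\R)$ stay bounded as $\e\to+0$. In this case there is $s_0>1$ such that for $1<s<s_0$ and $0<\e<\e_0(s)$ these numbers equal $\dim\Ker(D\mp I)$, and so
$$
\Xi(\lambda;H,H_0)=\Xi(0;\bbM+s\bbL(\R),\bbM)+\Xi(0;\bbM-s\bbL(\R),\bbM).
$$
\item Let $\lambda\in\R$ be arbitrary, and put
\begin{align*}
n_+&=\lim_{s\to1+0}\ \lim_{\delta\to+0}\ \limsup_{\e\to+0}\ \nu_+\bigl(s;\lambda-\sqrt\e,\e,(-\infty,\lambda-\delta)\bigr),\\
n_-&=\lim_{s\to1+0}\ \limsup_{\e\to+0}\ \nu_-\bigl(s;\lambda-\sqrt\e,\e,[\lambda,\infty)\bigr).
\end{align*}
Then $\Xi(\lambda;H,H_0)$ exists if and only if $n_+$ and $n_-$ are finite. In this case $n_\pm=\dim\Ker(D\mp I)$ and $\Xi(\lambda;H,H_0)=n_+-n_-$.
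\end{enumerate}
\end{theorem}

\begin{remark*}
The proof replaces the spectral projections by Fermi functions, and the $z_n$ are the Matsubara frequencies of statistical physics. Differences of smoothed spectral projections were studied in \cite{Psmooth,Pdens} under the assumptions of smooth scattering theory.
\end{remark*}

\section{$\Xi$ and the Birman-Krein formula}\label{sec.ssf}

Let $V=H-H_0$ be of trace class, and take $G=\abs V^{1/2}$, $J=\sign V$. For a.e.\ $\lambda$ the limits $T_0(\lambda+i0)$ and $GR(\lambda+i0)G^*$ exist in norm, and $B_0(\lambda)$ is of trace class \cite[\S6.1]{Yafaev}. Since $M(z)^{-1}=J-JGR(z)G^*J$, the operator $M(\lambda+i0)$ is then invertible. Put
$$
S(\lambda)=I-2iB_0(\lambda)^{1/2}M(\lambda+i0)^{-1}B_0(\lambda)^{1/2}.
$$
This is the stationary form of the scattering matrix: for a.e.\ $\lambda$, the two have the same eigenvalues other than $1$, with multiplicities \cite{Yafaev,Pinv}. Let $\xi(\lambda)$ be the spectral shift function of the pair $H_0$, $H$.

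\begin{theorem}\label{thm.bk}
For a.e.\ $\lambda\in\R$, the index $\Xi(\lambda;H,H_0)$ exists if and only if $-1\notin\sigma(S(\lambda))$. In this case \eqref{a2} holds and
\begin{equation}\label{bk}
\xi(\lambda)=\Xi(\lambda;H,H_0)-\frac1{2\pi}\sum_j\theta_j(\lambda),
\end{equation}
where $e^{i\theta_j(\lambda)}$, $\theta_j(\lambda)\in(-\pi,\pi)$, are the eigenvalues of $S(\lambda)$. In particular, $\Xi(\lambda;H,H_0)=\xi(\lambda)$ for a.e.\ $\lambda\notin\sigma_{\rm ac}(H_0)$.
\end{theorem}

The existence statement goes back to \cite{Pess}. For random Schr\"odinger operators, the equality $\Xi=\xi$ was obtained in \cite{DGM} in the region of complete localisation. Here nothing is assumed about the singular spectrum.

\begin{proof}
Write $\calA=J^{-1}+A_0(\lambda)$, $B=B_0(\lambda)$ and $M=\calA+iB$. The operator $S+I=2(I-iB^{1/2}M^{-1}B^{1/2})$ is invertible if and only if $I-iM^{-1}B=M^{-1}\calA$ is. So the criterion and \eqref{a2} follow from Theorem~\ref{thm.point}.

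Let $\calA$ be invertible, and let $\kappa_j$ be the eigenvalues of the trace class operator $\varkappa=B^{1/2}\calA^{-1}B^{1/2}$. Then $S=(I-i\varkappa)(I+i\varkappa)^{-1}$, so $\theta_j=-2\arctan\kappa_j$. The formula of Gesztesy and Makarov \cite[Theorem~5.4]{GM} states that for a.e.\ $\lambda$
$$
\xi(\lambda)=-\frac1\pi\int_\R\Xi(0;\calA+tB,J^{-1})\frac{dt}{1+t^2}.
$$
By \eqref{chain}, \eqref{a2} and \eqref{gap}, for a.e.\ $t$ we have
$$
\Xi(0;\calA+tB,J^{-1})=-\Xi(\lambda;H,H_0)+(\sign t)\,N((1,\infty);-t\varkappa).
$$
Integration gives $\xi=\Xi+\frac1\pi\sum_j\arctan\kappa_j$, which is \eqref{bk}. Finally, $B_0(\lambda)=0$ for a.e.\ $\lambda\notin\sigma_{\rm ac}(H_0)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm.toep} and~\ref{thm.point}}\label{sec.toep}

In this section and the next we take $\lambda=0$. We use the following fact: for any self-adjoint $H$,
\begin{equation}\label{sgn}
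\frac1\pi\int_{\delta<\abs t<1/\delta}(H-it)^{-1}dt\ \longrightarrow\ E((0,\infty);H)-E((-\infty,0);H)
\end{equation}
strongly as $\delta\to+0$.

\subsection{Proof of Theorem~\ref{thm.toep}}
The factorisation in steps 1 and 2 adapts \cite[Lemma~6.4]{P}.

1. For $f\in\calH$ and $\phi\in C_0^\infty(\R\setminus\{0\};\calK)$ put
$$
(Xf)(t)=\frac1{\sqrt{2\pi}}GR_0(it)f,\qquad Y\phi=\frac1{\sqrt{2\pi}}\int_\R R_0(it)G^*\phi(t)\,dt.
$$
Let $(U\phi)(t)=\phi(-t)$; then $(Y\phi,f)=\int_\R((U\phi)(t),(Xf)(t))\,dt$. By the first resolvent identity,
$$
(XY\phi)(t)=\frac1{2\pi i}\int_\R\frac{m(t)-m(\tau)}{t-\tau}\phi(\tau)\,d\tau,
$$
that is,
\begin{equation}\label{XY}
XY=\Pi_+m-m\Pi_+.
\end{equation}
Hence $\norm{Y\phi}^2=(U\phi,XY\phi)\le2\sup_t\norm{m(t)}\,\norm\phi^2$. Thus $Y:L^2(\R;\calK)\to\calH$ and $X=UY^*$ are bounded. By \eqref{res}, the bounded operator $m^{-1}X$ is given by
$$
(m^{-1}Xf)(t)=\frac1{\sqrt{2\pi}}JGR(it)f.
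$$

2. If $H_0f=0$, then $(Xf)(t)$ is a multiple of $Gf/t$, which lies in $L^2$ only if $Gf=0$. The same argument, with $m^{-1}X$ in place of $X$, applies if $Hf=0$. Therefore $\Ker H_0=\Ker H\subset\Ker G$. Now \eqref{sgn} and \eqref{res} give
\begin{equation}\label{DYX}
D=-Ym^{-1}X.
\end{equation}

If $f\in\Ran E([a,b];H_0)$ with $0<a<b$, then $(Xf)(t)$ extends analytically to $\Im t>-a$ and is $O(1/\abs t)$ at infinity. So $Xf\in\bbH_+$. Negative intervals, and the operator $H$, are treated in the same way. By density,
\begin{equation}\label{hardy}
\begin{aligned}
X\Ran(I-P_0)&\subset\bbH_+,& X\Ran P_0&\subset\bbH_-,\\
m^{-1}X\Ran(I-P)&\subset\bbH_+,& m^{-1}X\Ran P&\subset\bbH_-.
\end{aligned}
\end{equation}

3. Let $Df=f$, that is, $f\in\Ran P_0\cap\Ran(I-P)$. By \eqref{hardy}, $\phi=m^{-1}Xf$ lies in $\bbH_+$ and $m\phi$ lies in $\bbH_-$. So $\phi\in\Ker W$, and $f=-Y\phi$ by \eqref{DYX}.

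Conversely, let $\phi\in\Ker W$ and $f=-Y\phi$. By \eqref{XY}, $Xf=m\phi$. Hence $m^{-1}Xf=\phi$ and $Df=-Y\phi=f$. Thus $m^{-1}X$ maps $\Ker(D-I)$ bijectively onto $\Ker W$.

In the same way, with $f=Y\phi$, it maps $\Ker(D+I)$ bijectively onto the kernel of $W'=\Pi_-m|_{\bbH_-}$. Since $m(-t)=m(t)^*$, we have $UW'U=W^*$. This proves the statement about the kernels.

4. For bounded operators $C_1$, $C_2$, the operator $I-C_1C_2$ is Fredholm if and only if $I-C_2C_1$ is. By \eqref{DYX}, it follows that $D\mp I$ is Fredholm if and only if $XY\pm m$ is. With respect to $\bbH_+\oplus\bbH_-$, \eqref{XY} gives
$$
XY+m=\begin{pmatrix}W&*\\0&W'\end{pmatrix},\qquad
XY-m=-\begin{pmatrix}W&0\\ *&W'\end{pmatrix}.
$$
If $W$ is Fredholm, then so are $W'$ and both matrices. Conversely, if both matrices are Fredholm, the first shows that $\dim\Ker W<\infty$, and the second shows that $\Ran W$ has finite codimension. \qed

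\subsection{A class of symbols}
We use two standard facts.

(a) Let $\calA=\calA^*$ and $B\ge0$, with $\calA-J^{-1}$ and $B$ compact. If $\Ker\calA\cap\Ker B=\{0\}$, then $\calA+ixB$ is invertible for all real $x\ne0$. Indeed, taking the imaginary part of the quadratic form shows that it is injective, and it is a compact perturbation of $J^{-1}$.

(b) If $n$ is norm continuous on the one-point compactification $\R\cup\{\infty\}$ and $n(t)-n(\infty)$ is compact for all $t$, then $\Pi_+n-n\Pi_+$ is compact. Indeed, $n-n(\infty)$ is a uniform limit of finite sums of bounded rational functions multiplied by finite rank operators, and for such sums the commutator has finite rank.

Fix an invertible $\calA=\calA^*$ with $\calA-J^{-1}$ compact. Let $\mathfrak M(\calA)$ be the set of functions $m$ on $\R\setminus\{0\}$ such that $m(-t)=m(t)^*$ and:
\begin{itemize}
\item $m$ is norm continuous on $(0,\infty)$ and has norm limits $m(+0)$, $m(\infty)$, with $\Re m(+0)=\calA$ and $m(\infty)=J^{-1}$;
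\item for $t>0$, $m(t)$ is invertible, $m(t)-J^{-1}$ is compact and $\Im m(t)\ge0$.
\end{itemize}
By (a), $m(+0)$ is invertible too, so $m$ and $m^{-1}$ are uniformly bounded.

\begin{lemma}\label{lma.class}
For $m\in\mathfrak M(\calA)$ the operator $W[m]$ is Fredholm, and its index depends only on $\calA$ and $J$.
\end{lemma}

\begin{proof}
1. We factor out the jump, as is customary for piecewise continuous symbols \cite{BS}. Put
$$
B=\Im m(+0),\qquad \omega(t)=\frac{\sign t}{1+\abs t},\qquad m_0(t)=\calA+i\omega(t)B.
$$
Then $W[m_0]=\calA\otimes I+iB\otimes W[\omega]$, where the scalar Toeplitz operator $W[\omega]$ is a self-adjoint contraction. Since $\calA+ixB$ is invertible for all $x\in[-1,1]$, the spectral theorem shows that $W[m_0]$ is invertible.

The function $n=mm_0^{-1}$ satisfies $n(\pm0)=I$ and $n(\pm\infty)=J^{-1}\calA^{-1}$, and (b) applies to both $n$ and $n^{-1}$. So $W[n^{-1}]$ inverts $W[n]$ modulo compact operators, and $W[m]-W[n]W[m_0]$ is compact. Thus $W[m]$ is Fredholm.

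2. Let $m,m'\in\mathfrak M(\calA)$, and let $Q\ge0$ be compact and injective. For $0\le s\le1$ put
$$
m_s(t)=(1-s)m(t)+sm'(t)+is(1-s)\frac{t}{1+t^2}\,Q.
$$
For $0<s<1$ and $t>0$ the operator $\Im m_s(t)$ is non-negative and injective, so $m_s(t)$ is invertible by (a). Thus $m_s\in\mathfrak M(\calA)$, and $W[m_s]$ is a norm continuous path of Fredholm operators.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.point}}
Write $A_0=A_0(0)$, $B_0=B_0(0)$, $\calA=J^{-1}+A_0$ and $m(t)=M(it)$.

(i) We have $m\in\mathfrak M(\calA)$. By Lemma~\ref{lma.class} and Theorem~\ref{thm.toep}, $\Xi(0;H,H_0)$ exists and depends only on $A_0$ and $J$. So we may compute it for any other pair with the same $A_0$ and $J$.

In the space $\calK$ take $h_0=\sign A_0$, $g=\abs{A_0}^{1/2}$ and $h=h_0+g^*Jg$. Then $h_0$ is invertible and $gh_0^{-1}g^*=A_0$. By Proposition~\ref{prp.gap},
$$
\Xi(0;H,H_0)=\Xi(0;h,h_0)=-\Xi(0;\calA,J^{-1}).
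$$
If $B_0=0$, then $m$ is continuous, and $XY$ is compact by (b). By \eqref{DYX}, $D^2$ is compact, and hence so is $D$.

(ii) Theorem~\ref{thm.toep} applies. Suppose that $W[m]$ is Fredholm. The dilations $\phi(t)\mapsto k^{1/2}\phi(kt)$ are unitary in $\bbH_+$ and tend weakly to zero as $k\to\infty$. They conjugate $W[m]$ to $W[m(\cdot/k)]$, which tends strongly to
$$
W_\infty=\calA\otimes I+iB_0\otimes W[\sign].
$$
Since $W[m]$ is bounded from below on the orthogonal complement of its finite dimensional kernel, $W_\infty$ is bounded from below.

Now take $0\ne a\in\Ker\calA$. Then $\norm{W_\infty(a\otimes u)}=\norm{B_0a}\,\norm{W[\sign]u}$. By the Hartman-Wintner theorem \cite{BS}, the spectrum of the self-adjoint operator $W[\sign]$ is $[-1,1]$. So the last expression can be made arbitrarily small with $\norm u=1$, a contradiction. \qed

\section{Proofs of Theorems~\ref{thm.mean} and~\ref{thm.sharp}}

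\subsection{Proof of Theorem~\ref{thm.mean}}
As in \cite{P}, we open a small gap in the spectrum of $H_0$, but we do so in a different way. Put $\Sigma_0=I-2P_0$, $\Sigma=I-2P$ and
$$
H_{0,\e}=H_0+\e\Sigma_0,\qquad H_\e=H+\e\Sigma_0,\qquad P_\e=E((-\infty,0);H_\e).
$$
Then $H_{0,\e}$ is invertible, its negative spectral projection is $P_0$, and $GH_{0,\e}^{-1}G^*=A_\e(0)$. Also $H_\e=H_{0,\e}+G^*JG$ in the sense of Section~\ref{sec.main}.

1. From $\Sigma-\Sigma_0=2D$ we get $\Re(\Sigma\Sigma_0)=I-2D^2$. Since $\alpha(0)<1/\sqrt2$, there are $\gamma>0$ and a finite rank operator $F\ge0$ such that $I-2D^2\ge2\gamma-F$.

As $\Ker H=\{0\}$, the operator $\e(\abs H+\e\gamma)^{-1}$ tends strongly to zero. Hence for small $\e$
$$
\norm{F^{1/2}\e(\abs H+\e\gamma)^{-1}F^{1/2}}\le1,
$$
which means that $\e F\le\abs H+\e\gamma$. Therefore, for $u\in\Dom H$,
\begin{equation}\label{accr}
\Re(\Sigma H_\e u,u)=(\abs Hu,u)+\e((I-2D^2)u,u)\ge\e\gamma\norm u^2.
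\end{equation}
So $H_\e$ is invertible, and hence so is $J^{-1}+A_\e(0)$. By Theorem~\ref{thm.point}(i) for the pair $H_{0,\e}$, $H_\e$, the difference $P_0-P_\e$ is compact and
\begin{equation}\label{step}
\iindex(P_0,P_\e)=-\Xi(0;J^{-1}+A_\e(0),J^{-1}).
\end{equation}

2. Let $f\in\calH$ and $u=(H_\e-it)^{-1}f$. By \eqref{accr},
$$
\Re(\Sigma(H_\e-it)^{-1}f,f)=\Re(\Sigma u,H_\e u)\ge0.
$$
Integrating in $t$ and using \eqref{sgn}, we obtain
$$
I-2(P_\e-P)^2=\Re\bigl(\Sigma(I-2P_\e)\bigr)\ge0.
$$
Thus $\norm{P_\e-P}\le1/\sqrt2$; this is the familiar bound from the $\tan2\Theta$ theorem of Davis and Kahan \cite{DK}. So $\iindex(P_\e,P)=0$, and \eqref{mean} follows from \eqref{step} and \eqref{chain}. \qed

\subsection{Proof of Theorem~\ref{thm.sharp}}
We choose $H$ first. We then construct $H_0$ so that, apart from one eigenvalue, it anticommutes with a reflection which fixes the range of the perturbation.

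1. \emph{The operator $H$.} Let $c\ge0$ be an injective Hilbert-Schmidt operator in $\ell^2$ with $\norm c\le1/2$. Take a unit vector $u\notin\Ran c$, and put
$$
k=c^2u,\qquad b=c^4-\tfrac12(\cdot,k)k=c^2\bigl(I-\tfrac12(\cdot,u)u\bigr)c^2.
$$
Then $0\le b\le c^4$ and $b$ is injective. In $\calH=\ell^2\oplus\ell^2\oplus\C\oplus\C$ define the injective trace class operator
$$
H=c^2\oplus(-b)\oplus(-1)\oplus2.
$$
Let $\calL$ be the closed subspace formed by the vectors
$$
g_y=\bigl(cy,\ y,\ (y,k),\ \tfrac12(y,k)\bigr),\qquad y\in\ell^2,
$$
and let $\calC=(H\calL)^\perp$. For $f=(x,w,\zeta,\zeta')$ we compute
$$
(Hf,g_y)=\Bigl(c(x-cw)-\bigl(\zeta-\zeta'-\tfrac12(w,k)\bigr)u,\ c^2y\Bigr).
$$
Since $u\notin\Ran c$, we have $f\in\calC$ if and only if $x=cw$ and $\zeta-\zeta'=\frac12(w,k)$. Thus
$$
\calC=\calL\dotplus\C e_0,\qquad e_0=(0,0,1,1).
$$
Let $e\in\calC$ be a unit vector orthogonal to $\calL$. As $H\calL\perp\calC$ and $(He_0,e_0)=1$, we have $(He,e)>0$.

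2. \emph{The operator $H_0$.} We have $\calH=\calC^\perp\oplus\calL\oplus\C e$. Denote the corresponding projections by $\Pi_1$, $\Pi_2$, $\Pi_e$, and put
$$
H_0=H\Pi_2+\Pi_2H-12\,\Pi_e.
$$
Then $H_0=H_{00}\oplus(-12)$, where $H_{00}$ acts in $\calC^\perp\oplus\calL$ and anticommutes with $\Pi_1-\Pi_2$. The map $H|_\calL:\calL\to\calC^\perp$ is injective with dense range, so $H_{00}$ is injective. Since $\Pi_2H\Pi_2=0$,
$$
V:=H-H_0=(I-\Pi_2)H(I-\Pi_2)+12\,\Pi_e.
$$

3. \emph{Proof that $V\ge0$.} Put $q=\norm{c^4y}^2+\abs{(y,k)}^2$. Then $\norm{by}^2\le2q$ and $\norm b\le1/16$. Hence
\begin{gather*}
(H^3g_y,g_y)=q-(b^3y,y)\ge q/2,\\
\norm{H^2g_y}^2=\norm{c^5y}^2+\norm{b^2y}^2+5\abs{(y,k)}^2\le6q.
\end{gather*}
So $\norm{Hf}^2\le12(Hf,f)$ for $f\in H\calL$, and by continuity for $f\in\calC^\perp$. For such $f$ and $\zeta\in\C$,
$$
(V(f+\zeta e),f+\zeta e)\ge\tfrac1{12}\norm{Hf}^2-2\abs\zeta\norm{Hf}+12\abs\zeta^2\ge0.
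$$
As $V\Pi_2=0$, this proves $V\ge0$.

4. \emph{Proof of {\rm(i)}.} The operator $\sign H_{00}$ anticommutes with $\Pi_1-\Pi_2$. Hence
$$
(P_0-\Pi_2-\Pi_e)^2=\tfrac12(I-\Pi_e),\qquad \iindex(P_0,\Pi_2+\Pi_e)=0.
$$
Let $\Pi'=0\oplus I\oplus0\oplus0$. The subspace $\calL$ is the graph of a compact operator over $\Ran\Pi'$, so $\Pi_2-\Pi'$ is compact and has norm less than $1$. Also $P=0\oplus I\oplus1\oplus0$. Thus $\Pi_2+\Pi_e-P$ is compact, and $\iindex(\Pi_2+\Pi_e,P)=1+0-1=0$ by \eqref{chain}. It follows that $\alpha(0)=1/\sqrt2$ and $\Xi(0;H,H_0)=0$.

5. \emph{Proof of {\rm(ii)}.} Let $r$ be a bounded Borel function which is odd on $\R\setminus\{0\}$. Then $r(H_{00})$ anticommutes with $\Pi_1-\Pi_2$, so $\Pi_1r(H_{00})\Pi_1=0$. Since $G\Pi_2=0$, we get
$$
Gr(H_0)G^*=r(-12)\,(\cdot,Ge)Ge.
$$
Take $r(x)=x/(x^2+\e^2)$ and $r=r_\e$. Both $\Re T_0(i\e)$ and $A_\e(0)$ then tend to $A_0(0)=-\frac1{12}(\cdot,Ge)Ge$. As $\norm{Ge}^2=12+(He,e)>12$, the operator $I+A_0(0)$ is invertible and has exactly one negative eigenvalue. \qed

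\section{Proof of Theorem~\ref{thm.all}}\label{sec.all}

\subsection{Fermi functions}
In the notation of Section~\ref{sec.gen}, put
$$
\rho(x)=\frac1{1+e^{\pi(x-\mu)/\e}},\qquad K=\rho(H_0)-\rho(H).
$$

\begin{lemma}\label{lma.fermi}
The operators $K$ and $\bbL(\Lambda)$ are compact, and $\bbL(\Lambda)$ is non-negative and non-decreasing in $\Lambda$. With $E=E(\Lambda;H_0)$, for all $s>0$ we have
\begin{equation}\label{count}
N((1/s,\infty);\pm EKE)\le\nu_\pm(s;\mu,\e,\Lambda)\le N([1/s,\infty);\pm EKE).
\end{equation}
\end{lemma}

\begin{proof}
1. Define $Z:\calH\to\ell^2(2\mathbb Z+1;\calK)$ by $(Zf)_n=\sqrt{\e/\pi}\,GR_0(z_n)f$, and let $C=G(\abs{H_0}+I)^{-1/2}$. The function
$$
w(x)=\frac\e\pi\sum_n\frac{\abs x+1}{\abs{x-z_n}^2}=\frac{\abs x+1}{2(x-\mu)}\tanh\frac{\pi(x-\mu)}{2\e}
$$
is bounded. We have $\norm Z^2\le\norm C^2\sup w$, and the same inequality holds for the Hilbert-Schmidt norms of $Z$ and $C$. Approximating $C$ by finite rank operators, we see that $Z$ is compact. By the first resolvent identity, $\bbL(\Lambda)=ZEZ^*$. This proves the claims about $\bbL(\Lambda)$.

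2. The partial fraction expansion of $\tanh$ reads
$$
\frac12-\rho(x)=\frac\e\pi\sum_n\frac1{x-z_n},
$$
and its symmetric partial sums are uniformly bounded. Hence $K=\frac\e\pi\sum_n(R(z_n)-R_0(z_n))$ in the strong sense. Since $\bar z_n=z_{-n}$ and $(\bbM^{-1}\phi)_{-n}=M(z_n)^{-1}\phi_n$, formula \eqref{res} gives
$$
K=-Z^*\bbM^{-1}Z.
$$
So $K$ is compact.

Now apply \eqref{gap} with $h_0=\bbM$ and $g=s^{1/2}EZ^*$. It gives $\nu_\pm=N((1/s,\infty);\pm EKE)$ unless $1/s$ is an eigenvalue of $\pm EKE$. For the exceptional values of $s$, \eqref{count} follows from the monotonicity of $\nu_\pm$.
\end{proof}

We also need the following consequence of the variational principle. If bounded self-adjoint operators $K_j$ tend strongly to $K_\infty$, then
\begin{equation}\label{lsc}
\liminf_{j\to\infty}N((a,\infty);K_j)\ge N((a,\infty);K_\infty),\qquad a\in\R.
\end{equation}

\subsection{Proof of part (i)}
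Here $\mu=\lambda$. Since $\lambda$ is not an eigenvalue of $H_0$ or $H$, we have $K\to D$ strongly as $\e\to+0$. Next, $0\le\rho\le1$, with $\rho\ge1/2$ on $(-\infty,\lambda)$ and $\rho\le1/2$ on $[\lambda,\infty)$. Hence
$$
\tfrac12P_0\le\rho(H_0)\le\tfrac12(I+P_0),\qquad \tfrac12P\le\rho(H)\le\tfrac12(I+P),
$$
and so $\pm K\le\frac12(I\pm D)$. By \eqref{count} and \eqref{lsc}, the numbers $\nu_\pm=\nu_\pm(s;\lambda,\e,\R)$ satisfy
$$
N((1/s,\infty);\pm D)\le\liminf_{\e\to+0}\nu_\pm,\qquad \nu_\pm\le N([2/s-1,\infty);\pm D).
$$
If $\nu_\pm$ are bounded for some $s>1$, the first inequality shows that $\pm1\notin\sigma_\ess(D)$.

Conversely, let $P_0,P$ be a Fredholm pair. Choose $s_0\in(1,2)$ so that $D$ has no spectrum in $\{x:2/s_0-1<\abs x<1\}$. For $1<s<s_0$ both bounds equal $\dim\Ker(D\mp I)$. As $\nu_\pm$ are integers, the claim follows. \qed

\subsection{Proof of part (ii)}
1. Put $Q_+=P_0(I-P)P_0$ and $Q_-=(I-P_0)P(I-P_0)$. These non-negative contractions act in orthogonal subspaces, and
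$$
D^2=Q_++Q_-,\qquad \Ker(Q_\pm-I)=\Ker(D\mp I).
$$
So $P_0,P$ is a Fredholm pair if and only if $1\notin\sigma_\ess(Q_+)\cup\sigma_\ess(Q_-)$.

Let $n_\pm(s)$ be the expressions defining $n_\pm$, before the limit in $s$ is taken. We claim that
\begin{equation}\label{two}
N((1/s,\infty);Q_\pm)\le n_\pm(s)\le N((a,\infty);Q_\pm),\qquad 0<a<1/s.
\end{equation}
Given this, $n_\pm=\lim_{a\to1-0}N((a,\infty);Q_\pm)$. This limit is infinite if $1\in\sigma_\ess(Q_\pm)$, and equals $\dim\Ker(Q_\pm-I)<\infty$ otherwise. So it remains to prove \eqref{two}.

Now $\mu=\lambda-\sqrt\e$. As $\e\to+0$, the function $\rho$ tends pointwise to the characteristic function of $(-\infty,\lambda)$, so $K\to D$ strongly. Moreover, $\rho(H)\le P+e^{-\pi/\sqrt\e}$.

2. Let $E=I-P_0$. Then $-EKE\to Q_-$ strongly, and
$$
-EKE\le E\rho(H)E\le Q_-+e^{-\pi/\sqrt\e}.
$$
Together with \eqref{count} and \eqref{lsc}, this gives \eqref{two} for the lower sign.

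3. Let $E=E((-\infty,\lambda-\delta);H_0)$ and $E'=E([\lambda-\delta/2,\infty);H)$. We claim that $E'E$ is compact. Take a continuous function $\psi$ equal to $0$ on $(-\infty,\lambda-\delta]$ and to $1$ on $[\lambda-\delta/2,\infty)$. It is a uniform limit of polynomials in any one fixed Fermi function. So $\psi(H)-\psi(H_0)$ is compact by Lemma~\ref{lma.fermi}, and hence so is $E'E=E'(\psi(H)-\psi(H_0))E$.

As $\e\to+0$, we have $\rho\to1$ uniformly on $(-\infty,\lambda-\delta/2]$. Therefore, in the operator norm,
$$
EKE=(E'E)^*(I-\rho(H))E'E+o(1)\ \longrightarrow\ E(I-P)E=EQ_+E.
$$
By \eqref{count}, for $0<a<1/s$,
$$
N((1/s,\infty);EQ_+E)\le\limsup_{\e\to+0}\nu_+\le N((a,\infty);EQ_+E)\le N((a,\infty);Q_+).
$$
Finally, $EQ_+E\to Q_+$ strongly as $\delta\to+0$, and \eqref{lsc} gives \eqref{two} for the upper sign. \qed

\begin{thebibliography}{99}

\bibitem{ASS}
{\sc J.~Avron, R.~Seiler, B.~Simon,}
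\emph{The index of a pair of projections,}
J. Funct. Anal. \textbf{120} (1994), 220--237.

\bibitem{BGK}
{\sc H.~Bart, I.~Gohberg, M.~A.~Kaashoek,}
\emph{The coupling method for solving integral equations,}
Oper. Theory Adv. Appl. \textbf{12}, Birkh\"auser, 1984, 39--73.

\bibitem{Birman}
{\sc M.~Sh.~Birman,}
\emph{The spectrum of singular boundary problems,}
Amer. Math. Soc. Transl. (2) \textbf{53} (1966), 23--80.

\bibitem{BS}
{\sc A.~B\"ottcher, B.~Silbermann,}
\emph{Analysis of Toeplitz operators,} 2nd ed., Springer, 2006.

\bibitem{DK}
{\sc C.~Davis, W.~M.~Kahan,}
\emph{The rotation of eigenvectors by a perturbation. III,}
SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem{DGM}
{\sc A.~Dietlein, M.~Gebert, P.~M\"uller,}
\emph{Perturbations of continuum random Schr\"odinger operators with applications to Anderson orthogonality and the spectral shift function,}
J. Spectr. Theory \textbf{9} (2019); arXiv:1701.02956.

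\bibitem{GM}
{\sc F.~Gesztesy, K.~A.~Makarov,}
\emph{The $\Xi$ operator and its relation to Krein's spectral shift function,}
J. Anal. Math. \textbf{81} (2000), 139--183.

\bibitem{Pinv}
{\sc A.~Pushnitski,}
\emph{The spectral shift function and the invariance principle,}
J. Funct. Anal. \textbf{183} (2001), 269--320.

\bibitem{Pgap}
{\sc A.~Pushnitski,}
\emph{Operator theoretic methods for the eigenvalue counting function in spectral gaps,}
Ann. Henri Poincar\'e \textbf{10} (2009), 793--822.

\bibitem{Pess}
{\sc A.~Pushnitski,}
\emph{Spectral theory of discontinuous functions of self-adjoint operators: essential spectrum,}
Integral Equations Operator Theory \textbf{68} (2010); arXiv:0907.3370.

\bibitem{Pint}
{\sc A.~Pushnitski,}
\emph{An integer-valued version of the Birman-Krein formula,}
Funct. Anal. Appl. \textbf{44} (2010), 307--312.

\bibitem{P}
{\sc A.~Pushnitski,}
\emph{The Birman-Schwinger principle on the essential spectrum,}
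J. Funct. Anal. \textbf{261} (2011); arXiv:0911.2134 (we follow the numbering of the preprint).

\bibitem{Psmooth}
{\sc A.~Pushnitski,}
\emph{Scattering matrix and functions of self-adjoint operators,}
J. Spectr. Theory \textbf{1} (2011); arXiv:1008.1215.

\bibitem{Pdens}
{\sc A.~Pushnitski,}
\emph{The spectral density of a difference of spectral projections,}
Comm. Math. Phys. \textbf{338} (2015); arXiv:1409.1728.

\bibitem{PY}
{\sc A.~Pushnitski, D.~Yafaev,}
\emph{Spectral theory of discontinuous functions of self-adjoint operators and scattering theory,}
J. Funct. Anal. \textbf{259} (2010); arXiv:0907.1518.

\bibitem{Schwinger}
{\sc J.~Schwinger,}
\emph{On the bound states of a given potential,}
Proc. Natl. Acad. Sci. USA \textbf{47} (1961), 122--129.

\bibitem{Yafaev}
{\sc D.~R.~Yafaev,}
\emph{Mathematical scattering theory. General theory,}
Amer. Math. Soc., Providence, RI, 1992.

\end{thebibliography}
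\end{document}
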